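# Exact periodicity of optimal resources for the one-dimensional logistic equation at small diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maximize the total population of the steady logistic equation on an interval over resources $0\le m\le1$, with either prescribed mass or a linear cost. We prove that for every sufficiently small diffusivity, every nonconstant maximizer consists of identical cells repeated by reflection. The number of cells is one of the two integers adjacent to $1/(T\sqrt\mu)$, where $T$ is a uniquely determined optimal cell length. This proves Nadin's conjecture on the uniqueness of the optimal cell, gives the exact fragmentation rate, and covers every mass and every cost.

## 1. Introduction and results

Let $\mu>0$ and $0\le m\le 1$, $m\not\equiv0$. Let $\theta=\theta_{m,\mu}$ be the unique positive solution [2] of
$$-\mu\theta''=\theta(m-\theta)\ \text{ in }(0,1),\qquad \theta'(0)=\theta'(1)=0.$$
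Set $\theta_{0,\mu}=0$. If $m\not\equiv0,1$, the maximum principle gives $0<\theta<1$ on $[0,1]$. A general bound $m\le\kappa$ reduces to this setting, because $\theta_{\kappa m,\kappa\mu}=\kappa\theta_{m,\mu}$. We consider two problems.

* **(C)** Given $\rho\in(0,1)$, maximize $\int_0^1\theta$ subject to $\int_0^1m=\rho$. This is Lou's problem [8].
* **(P)** Given $c\in\mathbb R$, maximize $\int_0^1(\theta-cm)$.

To define an ***$N$-cell pattern of mass $\rho$***, divide $(0,1)$ into $N$ equal intervals. On the first, let $m$ be the indicator of a subinterval of length $\rho/N$ placed at one end. Continue $m$ by successive reflections. There are two such patterns, and each has exactly $N$ jumps.

### Previous results

Maximizers of (C) are indicator functions, by Mazari, Nadin and Privat [10], following Nagahara and Yanagida [14]. They are one-cell patterns for large $\mu$ [9]. Their BV norms diverge as $\mu\to0$ [11, 4], at least at the rate $\mu^{-1/2}$ [10]. Ferreri, Mazari-Fouquer and Prunier [3] developed a regularity theory which gives finite perimeter in dimensions one and two for each fixed $\mu$. Heo and Lee [5] characterized the one-dimensional maximizers when the total resource is sufficiently small.

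The most precise results I know for $\mu\to0$ are those of Nadin [13], for (P) with $1<c<3$. Let $G(\mu)$ be the best value of (P) among one-cell patterns. Nadin proved the following.

* The optimal value tends to $\max G$ as $\mu\to0$.
* Some pattern is optimal up to an error $O(\sqrt\mu)$.
* Maximizers are patterns at the special diffusivities $\bar\mu/N^2$, where $\bar\mu$ maximizes $G$.

He conjectured that $\bar\mu$ is unique. He also left open periodicity for general small $\mu$, an upper bound or limit for $\sqrt\mu\,\|m\|_{BV}$, and the range $0<c\le1$. We settle all of these questions, and also solve (C) for small $\mu$.

### New results

For $a,b>0$, the **cell** $(a,b)$ is the positive Neumann solution of $\theta''=\theta(\theta-m)$ on $(0,a+b)$ with $m=\mathbf 1_{(b,a+b)}$. Define
$$Q(a,b)=\int_0^{a+b}(\theta-m),\qquad q(\rho,T)=\frac{Q(\rho T,(1-\rho)T)}{T},\qquad \Lambda(\rho)=\sup_{T>0}q(\rho,T).$$
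Write $L=\mu^{-1/2}$. By scaling and reflection, an $N$-cell pattern of mass $\rho$ has total population $\rho+q(\rho,L/N)$.

**Theorem 1 (the optimal cell).** For each $\rho\in(0,1)$, the function $q(\rho,\cdot)$ has exactly one critical point $T_\rho$, which is a nondegenerate global maximum. The functions $T_\rho$ and $\Lambda$ are smooth, and $\Lambda''<0$. Moreover, $1+\Lambda'$ maps $(0,1)$ onto $(c_*,3)$, where
$$c_*=1-\sup_{a,b>0}\frac{Q(a,b)}b\in\Big[\frac3{10},1\Big).$$

In particular, the population of a one-cell pattern is strictly unimodal in $\mu$. This is false for general resources [6].

**Theorem 2 (prescribed mass).** Let $\rho\in(0,1)$ and $\nu=1/(T_\rho\sqrt\mu)$.

(a) For every $\mu>0$ and every $m$ of mass $\rho$,
$$\int_0^1\theta_{m,\mu}\le\rho+\Lambda(\rho).$$
Equality holds if and only if $\nu$ is an integer and $m$ is a $\nu$-cell pattern.

(b) There is $\mu_0>0$, locally uniform in $\rho$, such that the following holds for all $\mu<\mu_0$. The maximizers of (C) are exactly the $N$-cell patterns for which $N\in\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$ maximizes $q(\rho,L/N)$. The optimal value is
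$$\rho+\Lambda(\rho)-\tfrac12T_\rho^4\,|q_{TT}(\rho,T_\rho)|\;\mu\operatorname{dist}(\nu,\mathbb Z)^2+O(\mu^{3/2}).$$

**Theorem 3 (linear cost).**

(a) For every $\mu>0$, the unique maximizer of (P) is $m\equiv1$ if $c\le c_*$, and $m\equiv0$ if $c\ge3$.

(b) Let $c_*<c<3$. Define $\rho_c$ by $1+\Lambda'(\rho_c)=c$, and put $\bar\mu=T_{\rho_c}^{-2}$ and $\nu=\sqrt{\bar\mu/\mu}$. Then $\bar\mu$ is the unique maximizer of $G$. For all sufficiently small $\mu$, every maximizer of (P) is an $N$-cell pattern with $N\in\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$. Its mass is uniquely determined by $N$ and $\mu$, and equals $\rho_c+O(\sqrt\mu)$. For a constant $C_c>0$, the optimal value is
$$G(\bar\mu)-C_c\,\mu\operatorname{dist}(\nu,\mathbb Z)^2+O(\mu^{3/2}).$$

In Theorems 2(b) and 3(b) there are therefore exactly two or four maximizers. They satisfy $\sqrt\mu\,\|m\|_{BV}\to1/T_\rho$, with $\rho=\rho_c$ for (P). The case $c\ge3$ was already known from Bai, He and Li [1].

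**Method.** We cut the solution at its critical points, as in [13]. The function $Q$ plays the role of the advantage function of [5]. Deducing exact periodicity from convexity of a cell energy is in the spirit of Müller [12]. The main new ingredient is the following.

**Proposition 4.** At every point where $Q\ge aQ_a+bQ_b$, the Hessian $D^2Q$ is negative definite.

## 2. Cells

We rescale to diffusivity $1$ on $(0,L)$ and put $v=\theta'/\theta$, so that $v'=\theta-m-v^2$. On any interval $J$ at whose endpoints $\theta'$ vanishes, we obtain Lou's identity [7]:
$$\int_J(\theta-m)=\int_Jv^2. \tag{1}$$

### 2.1 Elementary bounds

In a cell, $\theta$ is strictly convex on the *empty part* $(0,b)$ and strictly concave on the *resource part* $(b,a+b)$. Hence $\theta'>0$ inside. Set
$$\alpha=\theta(0),\quad\beta=\theta(a+b),\quad s=\theta(b),\quad w=v(b),\quad \Pi(\theta)=3\theta^2-2\theta^3.$$
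On the two parts, respectively,
$$\theta'^2=\tfrac23(\theta^3-\alpha^3),\qquad \theta'^2=\tfrac13(\Pi(\beta)-\Pi(\theta)). \tag{2}$$

On the empty part, $v^2<2\theta/3$, so $v'=\theta-v^2>0$. On the resource part, $v'=-(1-\theta+v^2)<0$, so $v^2<2\theta/3$ persists. On the resource part we also have
$$\theta v^2\le\tfrac43(1-\theta)^2. \tag{3}$$
For $\theta\ge1/2$ this follows from (2) and $1-\Pi(\theta)=(1-\theta)^2(1+2\theta)$. For $\theta<1/2$ it follows from $v^2<2\theta/3$.

Thus $v^4\le\frac89(1-\theta)^2$ on the resource part. By monotonicity on the empty part, the whole cell satisfies
$$v\le w,\qquad v^2<\tfrac23\theta,\qquad v^2<1-\theta. \tag{4}$$
In particular $w^2<2/5$. Also $|v'|<1$, so $w\le\min(a,b)$.

### 2.2 Coordinates

By (2) and uniqueness of positive solutions, $(a,b)\mapsto(s,w)$ is a bijection from $(0,\infty)^2$ onto the open set
$$U=\{0<s<1,\ w>0,\ 3w^2<2s,\ \Pi(s)+3s^2w^2<1\}.$$
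On each part, use $\omega=v\in[0,w]$ as the independent variable. Index the empty part by $0$ and the resource part by $1$. Then $\theta=\theta_i(\omega;s,w)$, where $\theta_i(w)=s$ and
$$\frac{d\theta_0}{d\omega}=\frac{\omega\theta_0}{g_0},\quad g_0=\theta_0-\omega^2;\qquad
\frac{d\theta_1}{d\omega}=-\frac{\omega\theta_1}{g_1},\quad g_1=1+\omega^2-\theta_1 .$$
Both $g_i$ are positive, $g_1$ increases with $\omega$, and $\partial_s\theta_i>0$. We have
$$b=\int_0^w\frac{d\omega}{g_0},\qquad a=\int_0^w\frac{d\omega}{g_1},\qquad Q=Q_0+Q_1,\quad Q_i=\int_0^w\frac{\omega^2\,d\omega}{g_i}.$$
The endpoint values of $g_0$ and $g_1$ are
$$j=s-w^2,\qquad g=1-j,$$
and both lie in $(0,1)$.

For $I_i=\int_0^w\chi(\omega)g_i^{-1}d\omega$, moving $(s,w)$ along the corresponding orbit gives
$$j\,\partial_wI_0+sw\,\partial_sI_0=\chi(w),\qquad g\,\partial_wI_1-sw\,\partial_sI_1=\chi(w). \tag{5}$$
Since $a_s>0>b_s$, (5) gives $a_w,b_w>0$. Hence $a_sb_w-a_wb_s>0$. The change of coordinates is therefore a smooth diffeomorphism, and $Q$ is smooth.

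### 2.3 The two contributions to $Q$

Put
$$\tau=w^2/s,\qquad t=3\tau/2\in(0,1),\qquad z=1-t,\qquad y=w^2/g<\tfrac12 .$$
On the empty part, $\sigma=\theta'/(sw)$ runs over $[0,1]$, with $\theta^3=s^3(z+t\sigma^2)$ and $dx=sw\,\theta^{-2}d\sigma$. Since $Q_0=\int_0^b\theta-w$, we get
$$Q_0=w(F-1),\qquad b=\frac wsK, \tag{6}$$
where
$$F(t)=\int_0^1(1-t+t\sigma^2)^{-1/3}d\sigma,\qquad K(t)=\int_0^1(1-t+t\sigma^2)^{-2/3}d\sigma .$$
Here $1<F<3$ and $F(1^-)=3$. By Cauchy–Schwarz, $K\ge F^2$.

On the resource part, $\tilde y=\omega^2/g_1$ is less than $1/2$ by (4). By (3),
$$\frac{\omega}{g_1}\frac{dg_1}{d\omega}=2\tilde y+\frac{\theta_1\omega^2}{g_1^2}\le2\tilde y+\tfrac43(1-\tilde y)^2\le\tfrac43 .$$
Thus $\frac{d}{d\omega}(\omega^3/g_1)\ge\frac53\omega^2/g_1$, and
$$Q_1\le\tfrac35wy<\tfrac3{10}w. \tag{7}$$
So $Q\le3w$. Also $Q\le w^2(a+b)$, and consequently
$$0<q(\rho,T)\le\min\{3\rho,\ 3(1-\rho),\ 3/T,\ T^2\}. \tag{8}$$

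### 2.4 First derivatives

Fix a cell and freeze the numbers $k=Q_a$ and $h=Q_b$. Define on $U$
$$V_0=\int_0^w\frac{h-\omega^2}{g_0}\,d\omega,\qquad V_1=\int_0^w\frac{k-\omega^2}{g_1}\,d\omega .$$
The function $V=V_0+V_1=ka+hb-Q$ has a critical point at our cell. Its Hessian there is congruent to $-D^2Q$. At this point define real numbers $e,d$ by
$$sV_{1,s}=-sV_{0,s}=we,\qquad V_{1,w}=-V_{0,w}=d .$$
(Exponentials will always be written $\exp$.) By (5),
$$k=w^2(1-e)+gd,\qquad h=w^2(1-e)-jd. \tag{9}$$

**Lemma 5.** $Q_a>0$ and $Q_b>0$ everywhere.

*Proof.* We have
$$\frac{we}s=\int_0^w(k-\omega^2)\frac{\partial_s\theta_1}{g_1^2}d\omega=\int_0^w(h-\omega^2)\frac{\partial_s\theta_0}{g_0^2}d\omega .$$
If $k\le0$ or $h\le0$, then $e<0$. This in turn forces both $k<w^2$ and $h<w^2$. But (9) gives $jk+gh=w^2(1-e)>w^2$, a contradiction since $j+g=1$. ∎

## 3. Proof of Proposition 4

Keep the notation of §2.4 and assume $ka+hb\le Q$. Set
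$$\eta=\frac hs,\qquad f=\frac{hb}w=\eta K,\qquad p=\frac{ka}w,\qquad n=1+d-e,\qquad\delta=2n+e .$$
The numbers $\eta,f,p$ are positive. By (9),
$$w^2n=sk+(1-s)h>0,\qquad d=\tau n-\eta. \tag{10}$$

### Step 1. Identities for the empty part

Integrating $\frac d{d\sigma}[\sigma(z+t\sigma^2)^{-i/3}]$ over $[0,1]$, for $i=1,2$, gives
$$2ztF'=1-(1-\tau)F,\qquad 2ztK'=1-(1-2\tau)K. \tag{11}$$
Therefore $A=F+2tF'$ and $B=K+2tK'$ satisfy
$$zA=1-\tfrac\tau2F,\quad zB=1+\tfrac\tau2K,\quad 6zA'=5A-F,\quad 6zB'=7B+K. \tag{12}$$
By (6), $V_0=hwK/s-w(F-1)$. Differentiating in $s$ and in $w$ yields
$$e-f=t(\eta K'-F'),\qquad 1+d=A-\eta B=F+f-2e. \tag{13}$$
In particular,
$$n=F+f-3e,\qquad\delta=2F+2f-5e. \tag{14}$$

We also need a bound for $z$ in terms of $F$. The binomial series gives $F=\sum_{i\ge0} F_it^i$, with $F_0=1$ and $F_{i+1}/F_i=(i+\frac13)/(i+\frac32)$. The sequence $iF_i$ is largest at $i=2,3$, where it equals $32/135<1/4.2$. Comparing with the series of $-\log(1-t)$ gives
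$$z\le\exp(-4.2(F-1)). \tag{15}$$

### Step 2. Consequences of the hypothesis

By (6) and (7), the hypothesis implies $p+f\le F-1+\frac35y$. Hence
$$0<p<F-\tfrac7{10}-f. \tag{16}$$
On the other hand $a\ge w/g$, so (9) and (13) give
$$p\ge k/g=F-1+f-2e+y(1-e).$$
Combining the upper and lower bounds, we obtain $2(f-e)\le y(e-\frac25)$. Since $y<1/2$,
$$f\le e+\tfrac14(e-\tfrac25)_+,\qquad\text{equivalently}\qquad e\ge f-\tfrac15(f-\tfrac25)_+. \tag{17}$$
Thus $e>0$, $\delta>0$, and
$$f\le\frac{5e}4,\qquad \eta\le\frac{5e}{4F^2}. \tag{18}$$

### Step 3. A convexity estimate for the resource part

We claim that
$$V_{1,ss}\ge\frac{2V_{1,s}^2}{ka},\qquad\text{that is,}\qquad swV_{1,ss}\ge\frac{2\tau e^2}p. \tag{19}$$

The function $H(\theta,\omega)=\omega\theta/(1+\omega^2-\theta)$ is nondecreasing and convex in $\theta$, and
$$\partial_s\theta_1=\exp\int_\omega^wH_\theta,\qquad \frac{\partial_s^2\theta_1}{\partial_s\theta_1}=\int_\omega^wH_{\theta\theta}\,\partial_s\theta_1 .$$
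Both expressions are nonnegative and nonincreasing in $\omega$. For $\varphi=1/g_1$ we have $\varphi_s>0$ and
$$\frac{\varphi_{ss}}{\varphi_s}=\frac{\partial_s^2\theta_1}{\partial_s\theta_1}+\frac{2\partial_s\theta_1}{g_1}.$$
This ratio is nonincreasing in $\omega$, and it is at least $2\varphi_s/\varphi$.

Let $\chi=k-\omega^2$, and put
$$M=\int_0^w\chi_+\varphi_s\ge V_{1,s}>0,\qquad \lambda=\frac1M\int_0^w\chi_+\varphi_{ss}.$$
By monotonicity of the ratio, $\varphi_{ss}\le\lambda\varphi_s$ wherever $\chi<0$. Hence $V_{1,ss}\ge\lambda V_{1,s}$. By Cauchy–Schwarz,
$$M^2\le\int_0^w\chi_+\varphi\cdot\int_0^w\chi_+\frac{\varphi_s^2}\varphi\le ka\cdot\frac{\lambda M}2 .$$
So $\lambda\ge2V_{1,s}/(ka)$, which proves (19).

### Step 4. Reduction to a scalar inequality

Define
$$X=swV_{1,ss}+d+\tau e,\qquad Y=swV_{0,ss}-d-\tau e,\qquad\Delta=(1-\tau)\delta>0.$$
Differentiating (5) for $V_0$ and $V_1$, in $s$ and in $w$, gives
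$$gV_{1,sw}=X,\qquad jV_{0,sw}=-Y,$$
$$gV_{1,ww}=-w\delta+swV_{1,sw},\qquad jV_{0,ww}=-w\delta-swV_{0,sw}.$$
Since $g+j=1$, it follows that
$$V_{ss}=\frac{X+Y}{sw},\qquad V_{sw}=\frac Xg-\frac Yj,\qquad V_{ww}=sw\Big(\frac X{g^2}+\frac Y{j^2}\Big)-\frac{w\delta}{gj},$$
$$\det D^2V=\frac{XY-g\Delta(X+Y)}{(gj)^2}.$$
As $g<1$, the matrix $D^2V$ is positive definite provided that
$$X>\Delta,\qquad Y>\Delta,\qquad(X-\Delta)(Y-\Delta)>\Delta^2. \tag{20}$$

We can compute $Y$ exactly. From $V_{0,w}=hB/s-A+1$,
$$Y=(1-\tau)\big[\eta B+t(\eta B'-A')\big].$$
By (12) and (13),
$$6z(\eta B'-A')=7\eta B+f-5A+F=2(\eta B-\delta).$$
Using $z+\tau/2=1-\tau$, we obtain $Y-\Delta=(1-\tau)^2D/z^2$, where $D=z(\eta B-\delta)$. By (12)–(14), $D$ has the two expressions
$$D=\eta+\frac{\tau f}2-z\delta=1-\frac F3-z\Big(\frac{8F}3+3f-7e\Big). \tag{21}$$

For $\Gamma=X-\Delta$, (10) gives $\Gamma=swV_{1,ss}+(2\tau-1)e-\eta-2zn$. By (18) and (19),
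$$\Gamma\ge\frac{2\tau e^2}p+\Big(2\tau-1-\frac5{4F^2}\Big)e-2zn. \tag{22}$$
Condition (20) now reads
$$\Gamma>0,\qquad D>0,\qquad \Gamma D>(z\delta)^2. \tag{23}$$
We verify it in two cases, using $\tau=\frac23(1-z)$. All decimals below are exact rational numbers.

### Step 5. The case $F\le2$

*First we show that $f>1/2$.* Suppose $f\le1/2$, and let $u=F-1\in(0,1]$. By (11) and (13),
$$2z(f-e)=1-(1-\tau)F-f\,(K^{-1}-1+2\tau).$$
The last bracket equals $2ztK'/K>0$. Using $f\le1/2$ and then $K\ge F^2$, we find
$$2z(f-e)\ge\frac{1-F^{-2}}2-(1-\tau)u=u\Big[\frac{2+u}{2(1+u)^2}-\frac{1+2z}3\Big].$$
By (16) and (17),
$$2z(f-e)\le\tfrac25z(u-\tfrac1{10})_+\le zu^2 .$$
These two bounds and (15) imply
$$(4-u-2u^2)\exp(4u)-(4+6u)(1+u)^2\le0 .$$
However, $\exp(4u)\ge1+4u+8u^2+10u^3+10u^4+8u^5$. The left side is therefore at least
$$u+10u^2+18u^3+14u^4+2u^5-28u^6-16u^7\ge(45-44)u^6>0 .$$
This contradiction proves $f>1/2$.

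Now put $x=F-1.2$. By (16), $0<p<x\le0.8$. By (17), $e\ge0.8f+0.08\ge0.48$. With (14), this gives
$$n\le x+0.26,\qquad\delta\le1+2x,\qquad \tfrac83F+3f-7e\le1.34(1+2x).$$
Since $\exp(-0.84)<0.432$, (15) gives
$$z\le0.432\exp(-4.2x),\qquad z(1+2x)\le0.432\exp(-2.2x).$$

*Estimate of $D$.* By (21), and because $x\le0.8$,
$$\exp(2.2x)D\ge(0.6-\tfrac x3)(1+2.2x+2.4x^2)-0.58\ge0.02+0.98x>0 .$$
Multiplying by $\exp(2.2x)\ge1+2.2x$, we get
$$\exp(4.4x)D\ge0.02+1.02x+2x^2\ge1.42x .$$
Therefore
$$\frac{(z\delta)^2}D\le\frac{0.432^2}{1.42\,x}<\frac{0.132}x. \tag{24}$$

*Estimate of $\Gamma$.* By (22),
$$x\Gamma\ge eS-2zx(x+0.26),\qquad S=0.96\tau+x\Big(2\tau-1-\frac5{4F^2}\Big).$$
Expanding,
$$0.48S-2zx(x+0.26)=0.3072-\Big[\frac{0.6x}{(1.2+x)^2}-0.16x\Big]-z(0.3072+1.16x+2x^2).$$
The square bracket is at most $0.04$, because
$$(0.04+0.16x)(1.44+2.4x)-0.6x=0.0576-0.2736x+0.384x^2$$
has negative discriminant. The last subtracted term is at most $0.3072\,z\exp(4.2x)\le0.3072\cdot0.432$. So the whole expression is at least
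$$0.3072\cdot0.568-0.04>0.134 .$$
In particular $S>0$, and $e\ge0.48$ gives $x\Gamma>0.134$. Together with (24), this proves (23).

### Step 6. The case $F>2$

Let $R=z^{1/3}F^2$. By (15),
$$R\le F^2\exp(-1.4(F-1))\le4\exp(-1.4)<1 .$$
Thus $z=R^3/F^6<1/64$ and $\tau>21/32$.

We claim that $e,f\ge2R/5$. If $e<f$, then (17) forces $f>e>2/5$. If $e\ge f$, then (13) gives $\eta\ge F'/K'$. Differentiating the integrals defining $F$ and $K$ shows that $K'\le2z^{-1/3}F'$. Hence $e\ge f=\eta K\ge R/2$. This proves the claim.

By (14) and (18), $n<F$ and $\delta<2F$. So both $2zn$ and $z\delta$ are smaller than
$$2zF=\frac{2R^3}{F^5}<\frac{R^3}{8F}.$$
The middle term of (22) is nonnegative, since $2\tau-1>5/16$. Also $p<F-0.7<23F/30$, since $F<3$. Consequently
$$\Gamma>\Big(\frac{21}{16}\cdot\frac4{25}\cdot\frac{30}{23}-\frac18\Big)\frac{R^2}F>\frac{R^2}{7F}.$$
The first expression in (21) gives
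$$D>\frac{21}{64}\cdot\frac{2R}5-\frac R{16}>\frac R{15}.$$
Therefore
$$\Gamma D>\frac{R^3}{105F}>\frac{R^3}{128F}>\frac{R^6}{64F^2}>(z\delta)^2.$$
This proves (23) and completes the proof of Proposition 4. ∎

## 4. Proof of Theorem 1

Let $\mathbf u_\rho=(\rho,1-\rho)$. The equation $q_T=0$ means that $Q(\zeta)=\zeta\cdot\nabla Q(\zeta)$ at $\zeta=T\mathbf u_\rho$. At any such point, Proposition 4 gives
$$q_{TT}=T^{-1}D^2Q(\mathbf u_\rho,\mathbf u_\rho)<0 .$$
By (8), a maximum exists. As every critical point is a strict local maximum, there is exactly one. The implicit function theorem shows that $T_\rho$ and $\Lambda$ are smooth.

Put $\zeta_\rho=T_\rho\mathbf u_\rho$. Then $\Lambda'=(Q_a-Q_b)(\zeta_\rho)$ and $\zeta_\rho'=T_\rho'\mathbf u_\rho+T_\rho(1,-1)\ne0$. Differentiating $Q(\zeta_\rho)=\zeta_\rho\cdot\nabla Q(\zeta_\rho)$ gives $D^2Q(\zeta_\rho,\zeta_\rho')=0$. Hence
$$\Lambda''=D^2Q\big((1,-1),\zeta_\rho'\big)=T_\rho^{-1}D^2Q(\zeta_\rho',\zeta_\rho')<0 .$$

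By (8), $\Lambda$ extends continuously with $\Lambda(0)=\Lambda(1)=0$. Concavity then gives
$$\Lambda'(0^+)=\sup Q/a,\qquad\Lambda'(1^-)=-\sup Q/b .$$
By (4) and (7), $0<Q\le w^2b+\frac3{10}w\le\frac7{10}b$. So $c_*\in[\frac3{10},1)$.

It remains to show that $\sup Q/a=2$, which corresponds to the constant of [1]. By (4), $2g_1+\omega^2<2$, so
$$Q<2w+Q_1=\int_0^w\frac{2g_1+\omega^2}{g_1}\,d\omega<2a .$$
Conversely, fix $t$ and let $w\to0$. Then $s,\beta\to0$, so $g_1\to1$ uniformly and $a/w\to1$. By (6), $\sup Q/a\ge F(t)-1$. Letting $t\to1$ finishes the proof. ∎

## 5. From cells to arbitrary resources

The next lemma needs no optimality or regularity assumption on $m$.

**Lemma 6.** Let $0\le m\le1$ on $(0,L)$, with $m\not\equiv0,1$. Let $J$ be a component of $\{\theta'\ne0\}$, and put $a=\int_Jm$ and $b=\int_J(1-m)$. Then $a,b>0$ and
$$\int_Jv^2\le Q(a,b).$$
Equality holds only if $\theta|_J$ is the cell $(a,b)$, up to translation and reflection.

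*Proof.* We may assume that $\theta$ increases from $\alpha$ to $\beta$ on $J$. Integrating $(\theta'^2)'=2\theta(\theta-m)\theta'$ from each endpoint gives
$$\theta^2v^2\le\min\big\{\tfrac23(\theta^3-\alpha^3),\ \tfrac13(\Pi(\beta)-\Pi(\theta))\big\}=:\theta^2\hat v^2 .$$
The two functions in the minimum cross exactly once, at the point $s\in(\alpha,\beta)$ with $3s^2=\Pi(\beta)+2\alpha^3$. By (2), $\hat v(\theta)\ge0$ is the profile of a cell $(\hat a,\hat b)$.

Using (1) and $dx=d\theta/(\theta v)$, we have
$$\int_Jv^2=\int_\alpha^\beta v\,\frac{d\theta}\theta,\qquad a=\int_\alpha^\beta\Big(\frac\theta v-v\Big)\frac{d\theta}\theta,\qquad b=\int_\alpha^\beta\Big(\frac{1-\theta}v+v\Big)\frac{d\theta}\theta .$$
The first integrand increases with $v$, and the second decreases. The third decreases on $0<v\le\hat v$, because $\hat v^2<1-\theta$ by (4). Hence $a\ge\hat a$ and $b\ge\hat b$. By Lemma 5,
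$$\int_Jv^2\le Q(\hat a,\hat b)\le Q(a,b).$$
Equality forces $v=\hat v$. ∎

### Proof of Theorem 2

Write $|\zeta|=|a|+|b|$ for $\zeta=(a,b)$. Define
$$\ell(\zeta)=\nabla Q(\zeta_\rho)\cdot\zeta,\qquad E=\ell-Q .$$
The coefficients of $\ell$ are positive by Lemma 5. For $\zeta=T\mathbf u_{\rho'}$, Theorem 1 gives
$$Q(\zeta)\le T\Lambda(\rho')\le T\big[\Lambda(\rho)+\Lambda'(\rho)(\rho'-\rho)\big]=\ell(\zeta).$$
Thus $E\ge0$ on $(0,\infty)^2$, with equality only at $\zeta_\rho$.

Let $m$ have mass $\rho L$ on $(0,L)$, and put $Z=L\mathbf u_\rho$. Let $\zeta_i$ be the pairs that Lemma 6 associates with the components of $\{\theta'\ne0\}$. There are at most countably many, and $\sum\zeta_i\le Z$ componentwise. By (1) and Lemma 6,
$$\mathcal D(m):=L\Lambda(\rho)-\int_0^L(\theta-m)\ \ge\ \sum_iE(\zeta_i)+\ell\Big(Z-\sum_i\zeta_i\Big)\ \ge0. \tag{25}$$

**(a)** The inequality is (25). If $\mathcal D(m)=0$, each component is a copy of the cell $\zeta_\rho$, and their lengths sum to $L$. So there are exactly $\nu$ of them. Continuity of $\theta$ forces their orientations to alternate, so $m$ is a pattern. The converse is immediate.

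**(b)** Let $\rho$ range over a compact subset of $(0,1)$. All constants below are uniform on this set. There are $r,\gamma>0$ with the following properties.

1. On the ball $\mathcal O=\{|\zeta-\zeta_\rho|<r\}$, whose closure lies in the open quadrant, $D^2E$ is bounded and uniformly positive definite.
2. We have $E(\zeta)\ge\gamma|\zeta|$ outside $\mathcal O$, and $\ell(\zeta)\ge\gamma|\zeta|$ on the closed quadrant.

Property 1 follows from Proposition 4. For property 2, (8) shows that $Q(\zeta)/|\zeta|\to0$ as $\zeta$ leaves compact subsets of the open quadrant. On the remaining compact set, $E$ is jointly continuous in $(\rho,\zeta)$ and positive outside $\mathcal O$.

An $N$-cell pattern has $\mathcal D=NE(Z/N)$. By Theorem 1, the minimum $\mathcal D_*$ of this quantity over $N$ can be attained only at $\lfloor\nu\rfloor$ or $\lceil\nu\rceil$. Since $E$ and $\nabla E$ vanish at $\zeta_\rho$, we have $\mathcal D_*\le C/L$ for large $L$.

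Suppose that $\mathcal D(m)\le\mathcal D_*$. Let $N$ be the number of indices with $\zeta_i\in\mathcal O$, which is finite, and put
$$\xi=Z-\sum_{\zeta_i\in\mathcal O}\zeta_i .$$
The norm is additive on the closed quadrant, so (25) and property 2 give
$$\frac CL\ge\mathcal D(m)\ge\sum_{\zeta_i\in\mathcal O}E(\zeta_i)+\gamma|\xi| .$$
Hence $|\xi|\le C/L$, and so $N\ge L/C$ for large $L$.

Let $\bar\zeta=(Z-\xi)/N$ be the mean of these $N$ pairs. By convexity, $NE(\bar\zeta)\le C/L$, so $|\bar\zeta-\zeta_\rho|\le C/L$. The same bound holds for $Z/N$. Therefore $Z/N\in\mathcal O$ and $|\nabla E(Z/N)|\le C/L$. Using convexity again,
$$\mathcal D_*\ge\mathcal D(m)\ge NE(\bar\zeta)+\gamma|\xi|\ge NE(Z/N)+\Big(\gamma-\frac CL\Big)|\xi|\ge\mathcal D_*+\Big(\gamma-\frac CL\Big)|\xi| .$$

For large $L$ this forces $\xi=0$ and equality throughout. So there are no other components. Strict convexity gives $\zeta_i=Z/N$ for every $i$, and equality in Lemma 6 shows that every component is a cell. As in (a), $m$ is an $N$-cell pattern, and $\mathcal D(m)=\mathcal D_*$. This characterizes the maximizers.

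Finally, for $N\in\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$,
$$L/N-T_\rho=T_\rho^2\sqrt\mu\,(\nu-N)+O(\mu).$$
Taylor expansion of $q(\rho,\cdot)$ at $T_\rho$ gives the stated value. ∎

### Proof of Theorem 3

By Theorem 2(a), a resource of mass $\rho\in[0,1]$ has value at most $(1-c)\rho+\Lambda(\rho)$. Equality holds at $\rho=0$ and $\rho=1$. By Theorem 1, this function is strictly increasing if $c\le c_*$ and strictly decreasing if $c\ge3$. This proves (a).

Let $c_*<c<3$ and set
$$\Psi(\rho,T)=(1-c)\rho+q(\rho,T).$$
By (8), $\Psi$ extends continuously to the compact set $[0,1]\times[0,\infty]$. By Theorem 1, its unique maximum point is $(\rho_c,T_{\rho_c})$. Since $G(\mu)=\max_\rho\Psi(\rho,\mu^{-1/2})$, the unique maximizer of $G$ is $\bar\mu$.

At this point $D^2\Psi$ is negative definite, because $\Psi_{TT}<0$ and its Schur complement is $\Lambda''<0$. Choose a compact rectangular neighbourhood $I\times J$ on which $D^2\Psi$ is negative definite. Shrink $J$ so that, for $T\in J$, all maximizers of $\Psi(\cdot,T)$ on $[0,1]$ lie in the interior of $I$. There is then exactly one such maximizer $\rho(T)$. It is smooth, and $\widetilde G(T)=\Psi(\rho(T),T)$ satisfies $\widetilde G''<0$ on $J$.

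Choose $\varepsilon>0$ such that $\Psi\le\max\Psi-\varepsilon$ outside $I\times J$. For small $\mu$, the $\lfloor\nu\rfloor$-cell patterns of mass $\rho_c$ have value greater than $\max\Psi-\varepsilon$. By Theorem 2(a), they beat every resource with mass outside $I$. By Theorem 2(b), every resource with mass in $I$ that is not a pattern is beaten by a pattern of the same mass.

So (P) reduces to maximizing $\Psi(\rho,L/N)$ subject to $(\rho,L/N)\in I\times J$. This requires $\rho=\rho(L/N)$, and strict concavity of $\widetilde G$ gives $N\in\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$. Taylor expansion gives the estimates for the mass and the value, with
$$C_c=\tfrac12T_{\rho_c}^4\,|\widetilde G''(T_{\rho_c})|>0 .\qquad∎$$

**Scope.** The smallness thresholds for $\mu$ come from compactness and are not explicit. I do not prove that maximizers are patterns at every intermediate diffusivity, and the method is one-dimensional.
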